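\documentclass[aps,preprint,amsmath,amssymb,tightenlines,showpacs,showkeys]{revtex4}

\usepackage{bm}

\begin{document}

\title{All-order sum rules for tetraquark decay coupling constants with SU(3)
broken by quark masses and electromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We give in closed form all SU(3) sum rules for tetraquark decay coupling
constants, to any order in three unequal quark masses and in electromagnetism,
and for any multiplets. We prove that the set is complete and find the exact
order at which each rule fails. In QCD the decays of an octet into a quarkonium
and one octet meson obey four sum rules through second order and one through
third order. With $\nu$ mesons, exactly one holds through order $2\nu+1$.

\end{abstract}

\pacs{14.40.Rt, 13.25.Jx, 11.30.Hv}

\keywords{tetraquarks, sum rule, isospin breaking}

\maketitle

\section{\label{introduction}Introduction}

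The charged resonances $Z_b(10610)$ and $Z_b(10650)$ found by
Belle~\cite{belle} have been joined by the $Z_c(3900)$~\cite{zc} and by the
strange states $Z_{cs}(3985)$~\cite{zcs1} and $Z_{cs}(4000)$~\cite{zcs2}, the
last of which decays into $J/\psi\,K^+$. Whether compact or molecular, such
states have the flavour content $Q\bar Q\,q\bar q$ and should belong to SU(3)
octets. Gupta, S\'anchez-Col\'on and Rajpoot~\cite{gsr} showed that the
couplings of such an octet to a quarkonium and a light meson obey
\begin{equation}
2G_K+2G_{\bar K}=G_\pi+3G_\eta ,
\label{gmo}
\end{equation}
the analogue of the Gell-Mann--Okubo formula~\cite{gmo}. This sum rule assumes
exact isospin and fails at second order in the breaking.

More is known about other processes. For an SU(2) flavour group, Gavrilova,
Grossman and Schacht found the amplitude sum rules to all
orders~\cite{ggs}; see Refs.~\cite{ggs2} for later developments. For SU(3),
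Grossman and Robinson generated low-order sum rules for charm decays with
operators that annihilate the Hamiltonian~\cite{gr}. Hadron masses have been
expanded in three unequal quark masses~\cite{bietenholz} and in the quark
charges~\cite{horsley}. Matrix elements of three octets were classified through
third order in Ref.~\cite{bickerton}, with exact isospin and without
electromagnetism.

Here we solve the SU(3) problem for strong and electromagnetic decays in
general. The multiplets are arbitrary, and $m_s-m_d$, $m_u-m_d$ and the charge
$e$ are all kept to any order. The sum rules carry two integer labels $(a,b)$,
and those with label $(a,b)$ are violated only at the orders
\begin{equation}
(m_s-m_d)^a\,\big[(m_u-m_d)(m_s-m_u)\big]^j\,e^{\,b-j},\qquad j=0,\dots,b .
\label{orders}
\end{equation}
SU(3) implies no other relation among the amplitudes. For the decays of
Ref.~\cite{gsr}, we obtain the second-order correction to Eq.~(\ref{gmo}) in
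terms of other two-body couplings, and a sum rule that holds through third
order in the quark masses.

Two limits have counterparts in representation theory. For $e=0$ the orders
$a+2b$ are Kostant's generalized exponents~\cite{kostant}. Detecting them by
conjugation with a unipotent matrix is an idea of Brylinski~\cite{brylinski},
and related divisibility conditions are given in Ref.~\cite{knv}. For $m_u=m_d$
our two commuting ladder operators form one of Ginzburg's principal nilpotent
pairs~\cite{ginzburg}. We borrow the conjugation idea from these works. To our
knowledge, the joint treatment of unequal masses and charges, and its
completeness, are new. The derivation below is self-contained.

\section{\label{notation}Notation}

We are mainly concerned with the decays
\begin{equation}
T(Q\bar Q'\,q\bar q)\to H(Q\bar Q')+M_1+\dots+M_\nu ,
\label{decay}
\end{equation}
where $Q,Q'=b$ or $c$, the heavy meson $H$ is an SU(3) singlet, and the $M_l$
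are light mesons. Let $E_{ij}$ ($i,j=u,d,s$) be the $3\times3$ matrix whose only
nonzero entry is a 1 in row $i$ and column $j$. Octet states are traceless
matrices. We write $\pi^+=E_{ud}$, $K^+=E_{us}$ and $K^0=E_{ds}$, with the
transposes for the antiparticles, and
\begin{equation}
\pi_3=\frac{E_{uu}-E_{dd}}{\sqrt2},\quad
\eta_8=\frac{E_{uu}+E_{dd}-2E_{ss}}{\sqrt6},\quad
U=\frac{E_{dd}-E_{ss}}{\sqrt2}=\frac{\sqrt3\,\eta_8-\pi_3}{2}.
\end{equation}
The same names label the members of a vector or tetraquark octet. Mixing is
discussed at the end of Sec.~\ref{sumrule}.

At fixed helicities and kinematics, the amplitudes of all the charge modes form
one vector $A$ in a representation $W$ of SU(3). If $T$ and the $M_l$ are
octets, $W$ is the space of multilinear forms $A(M_0;M_1,\dots,M_\nu)$, where
the decaying tetraquark has the flavour of $\bar M_0$. The group acts by
\begin{equation}
(gA)(M_0;M_1,\dots)=A(g^{-1}M_0\,g;\,g^{-1}M_1\,g,\dots).
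\label{action}
\end{equation}
In the general argument $W$ is any finite-dimensional representation, so that
nonets, open-flavour final states and baryons are covered too. The action
extends to ${\rm SL}(3,\mathbb{C})$, and $E_{ij}$ also denotes the
corresponding ladder operator on $W$. We label weights so that
\begin{equation}
E_{sd},\quad E_{ud},\quad E_{us}\qquad\text{have weights}\qquad
(1,0),\quad(0,1),\quad(-1,1).
\label{weights}
\end{equation}
Flavour conservation says that $A$ lies in the subspace $W_0$ of weight $(0,0)$.

The symmetry is broken by the quark mass and charge matrices
\begin{equation}
x={\rm diag}(m_u,m_d,m_s)-\bar m,\qquad
y={\rm diag}\big(\tfrac23,-\tfrac13,-\tfrac13\big),
\end{equation}
where the mean mass $\bar m$ is held fixed. We put $\alpha=e^2/4\pi$ and
\begin{equation}
\epsilon=m_s-m_d,\qquad \rho=\frac{m_u-m_d}{m_s-m_d},\qquad
\kappa=(m_u-m_d)(m_s-m_u)=\epsilon^2\rho(1-\rho),
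\end{equation}
with masses in units of a hadronic scale and $\epsilon\neq0$. In nature
$\rho\simeq-0.029$~\cite{pdg}, but we do not expand in $\rho$.

A {\it term of order} $(n,k)$ is an expression
\begin{equation}
e^k\,L(x,\dots,x;\,y,\dots,y),
\label{term}
\end{equation}
with $n$ arguments $x$ and at most $k$ arguments $y$, where $L$ is an
SU(3)-covariant multilinear map into $W$. There can be fewer than $k$ arguments
$y$ because photons also couple to the heavy quarks. For purely hadronic decays
$k$ is even.

Our only assumption is the usual one, that $A$ has an expansion in terms of the
form (\ref{term}). The maps $L$ contain the reduced matrix elements and are
treated as unknown. Different modes are compared at kinematic points related by
a flavour-blind prescription that is smooth in the hadron masses, and with a
common infrared regulator. The hadron mass matrices have expansions of the same
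form, so the choice of prescription affects only the $L$'s.

\section{\label{sumrule}Sum rules}

Consider the matrix
\begin{equation}
g=\exp(-\rho E_{us})\exp(E_{ud}+E_{sd})=
\left(\begin{array}{ccc}1&1-\rho&-\rho\\0&1&0\\0&1&1\end{array}\right).
\label{g}
\end{equation}
Direct multiplication gives
\begin{equation}
\begin{aligned}
x'&\equiv g\,x\,g^{-1}=x-\epsilon E_{sd}-\epsilon\rho(1-\rho)E_{us},\\
y'&\equiv g\,y\,g^{-1}=y-E_{ud}+\rho E_{us}.
\end{aligned}
\label{conj}
\end{equation}
The matrix $g$ has been chosen so that $x'$ contains no $E_{ud}$ and $y'$
contains no $E_{sd}$.

Since $E_{ud}$ and $E_{sd}$ commute, the part of $gA$ with weight $(a,b)$, for
$a,b\geq0$, is $S_{ab}A$, where
\begin{equation}
S_{ab}=\sum_{l=0}^{b}\frac{(-\rho)^l}{l!\,(b-l)!\,(a+l)!}\,
E_{us}^{\,l}\,E_{ud}^{\,b-l}\,E_{sd}^{\,a+l}.
\label{S}
\end{equation}
On the other hand, covariance says that $g$ turns the term (\ref{term}) into
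$e^kL(x',\dots;y',\dots)$. Expand this using Eq.~(\ref{conj}). Suppose that a
monomial takes $E_{sd}$ from $i$ of the arguments $x'$ and $E_{us}$ from $j$ of
them, and takes $E_{ud}$ from $i'$ of the arguments $y'$ and $E_{us}$ from $j'$
of them. Its other arguments are diagonal. By Eq.~(\ref{weights}) it has weight
$(a,b)$ only if
\[
a=i-j-j',\qquad b=j+i'+j' .
\]
Since $n\geq i+j$ and $k\geq i'+j'$, this requires
\begin{equation}
0\leq j\leq b,\qquad a+2j\leq n,\qquad b-j\leq k .
\label{cond}
\end{equation}
The monomial carries a factor $\epsilon^n[\rho(1-\rho)]^j$. A term of order
$(n,k)$ therefore contributes
\begin{equation}
e^k\sum_j\epsilon^{\,n-2j}\kappa^j\,P_j(\rho)
\label{contribution}
\end{equation}
to $S_{ab}A$. Here the $P_j$ are polynomials with values in $W$, and the sum
runs over the solutions $j$ of Eq.~(\ref{cond}). If there is no solution, the
term drops out.

There is a conjugate family. Let each group element $h$ act on $W$ as
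$(h^T)^{-1}$ did before. This replaces $E_{ij}$ by $-E_{ji}$ and each multiplet
by its conjugate. Transposing the arguments of $L$ gives a covariant map for
the new action, and $x$ and $y$ are symmetric, so the terms (\ref{term}) are
the same as before. Thus Eq.~(\ref{contribution}) also applies to
\begin{equation}
\bar S_{ab}=\sum_{l=0}^{b}\frac{\rho^{\,l}}{l!\,(b-l)!\,(a+l)!}\,
E_{su}^{\,l}\,E_{du}^{\,b-l}\,E_{ds}^{\,a+l}.
\label{Sbar}
\end{equation}
We arrive at the sum rules
\begin{equation}
S_{ab}A,\ \ \bar S_{ab}A\ =\ \sum_{j=0}^{b}
O\big(\epsilon^a\kappa^je^{\,b-j}\big),\qquad a,b\geq0 .
\label{main}
\end{equation}
For purely hadronic decays, an odd power of $e$ is to be raised to the next
even power. The rules with $b=0$ are $U$-spin sum rules of the kind found in
Ref.~\cite{ggs}. Those with $b>0$ use the whole of SU(3) and depend on the mass
ratio $\rho$.

To show that Eq.~(\ref{main}) is complete, we construct a basis of $W_0$ dual
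to the sum rules. Decompose $W$ into irreducible multiplets $(p,q)$, with $p$
quark and $q$ antiquark indices. The operators $S_{ab}$ and $\bar S_{ab}$ act
within each of them, and only those with $q-p$ divisible by 3 contain the
weight $(0,0)$.

Take first $q=p+3r$ with $r\geq0$. We use the standard description of this
multiplet as the polynomials of degree $p$ in a row vector $\xi$ and degree $q$
in a column vector $z$, modulo multiples of $\xi z$. The action is
$(hf)(\xi,z)=f(\xi h,h^{-1}z)$. A polynomial of weight $(0,0)$ is
$(z_uz_dz_s)^r$ times a form of degree $p$ in the three products $\xi_iz_i$.
Their sum is set to zero, so there are $p+1$ independent amplitudes. There are
also $p+1$ pairs $(a,b)$ with
\begin{equation}
a+b=p+2r,\qquad a\geq r,\qquad b\geq r .
\label{labels}
\end{equation}
We call them the {\it labels} of the multiplet. For each label define the
covariant map
\begin{equation}
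L_{ab}(B_1,\dots,B_a;C_1,\dots,C_b)=\prod_{l=1}^{r}\det(z,B_lz,C_lz)
\prod_{l=r+1}^{a}(\xi B_lz)\prod_{l=r+1}^{b}(\xi C_lz),
\label{Lab}
\end{equation}
and the vector $v_{ab}=\epsilon^{-a}L_{ab}(x,\dots,x;y,\dots,y)$ of $W_0$.

Call $a+b$ the level of the weight $(a,b)$. In Eq.~(\ref{conj}), $E_{sd}$ and
$E_{ud}$ have level 1 and everything else has level 0. The map $L_{ab}$ has
$p+2r$ arguments. The part of $g\,v_{ab}$ with level $p+2r$ is therefore
obtained by putting $-E_{sd}$ for every $B_l$ and $-E_{ud}$ for every $C_l$. It
has weight $(a,b)$. Hence, for any two labels of the multiplet,
\begin{equation}
S_{a'b'}\,v_{ab}=\delta_{aa'}\,(-1)^{a+b}\,
z_d^{\,q}\,\xi_s^{\,a-r}\,\xi_u^{\,b-r}.
\label{dual}
\end{equation}
This monomial is not a multiple of $\xi z$. So the $p+1$ vectors $v_{ab}$ are
independent and form a basis for every $\rho$. Moreover, $S_{ab}A=0$ forces the
coordinate of $A$ along $v_{ab}$ to vanish.

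For the conjugate multiplet $(p+3r,p)$, the change of action used above gives
the same conclusions, with the same labels and with $\bar S_{ab}$ in place of
$S_{ab}$. The number of basis vectors of $W_0$ with label $(a,b)$ is thus
\begin{equation}
N_{ab}=\mu(c,c)+\sum_{r=1}^{\min(a,b)}
\big[\mu(c-2r,c+r)+\mu(c+r,c-2r)\big],\qquad c=a+b,
\label{count}
\end{equation}
where $\mu(p,q)$ is the multiplicity of $(p,q)$ in $W$.

It remains to find the orders at which $v_{ab}$ appears in $A$. The map
$L_{ab}$ is unchanged when a multiple of the unit matrix is added to any
argument. Up to such a multiple,
\begin{equation}
w\equiv x^2+\tfrac13\,\epsilon\,(2\rho-1)\,x=-\kappa\,y .
\label{w}
\end{equation}
Two mass insertions can therefore imitate one charge insertion:
\begin{equation}
L_{ab}(x,\dots,x;\,\underbrace{w,\dots,w}_{j},\,
\underbrace{y,\dots,y}_{b-j})=\epsilon^a(-\kappa)^j\,v_{ab}.
\label{attain}
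\end{equation}
Multiplied by $e^k$, with $k\geq b-j$, the left side is a linear combination of
terms of orders $(n,k)$ with $n\leq a+2j$. For $k=b-j$, Eq.~(\ref{cond}) shows
that only the term with $n=a+2j$ contributes to $S_{ab}$. By Eq.~(\ref{dual})
it contributes a nonzero multiple of $\epsilon^a\kappa^je^{\,b-j}$. Thus,
whenever $N_{ab}>0$, each error term in Eq.~(\ref{main}) is produced by a term
that SU(3) allows.

Now fix $\epsilon\neq0$, $e\neq0$ and $\rho$, and truncate the expansion to any
set $\mathcal{K}$ of orders $(n,k)$ that is closed under lowering $n$. Pure QCD
corresponds to keeping only $k=0$. Call a label {\it free} if Eq.~(\ref{cond})
has a solution $j$ for some $(n,k)$ in $\mathcal{K}$; when $\kappa=0$, only
$j=0$ counts. The complete result is as follows.

\medskip
\noindent
{\it A vector $A$ of $W_0$ is a sum of terms with orders in $\mathcal{K}$ if
and only if $S_{ab}A=\bar S_{ab}A=0$ for every label that is not free. The
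number of independent sum rules is the sum of $N_{ab}$ over these labels.}
\medskip

Indeed, a sum of such terms obeys these equations by Eq.~(\ref{contribution}).
A vector that obeys them is a combination of the basis vectors with free
labels, by Eq.~(\ref{dual}). Each of those basis vectors is in turn a sum of
terms with orders in $\mathcal{K}$, by Eq.~(\ref{attain}). The three spaces
therefore coincide, which proves both statements. Since the truncated
amplitudes fill a linear space, SU(3) implies no further nonlinear relation
either. Charge conjugation, when it applies, adds its own relations to these.

We now specialize to the decays (\ref{decay}) with octets. The matrices
$X=g^{-1}E_{ds}\,g$ and $Y=g^{-1}E_{du}\,g$ are
\begin{equation}
\begin{gathered}
X=\sqrt2\,U+K^0-\bar K^0-\pi^+-K^+,\qquad Y=Z-\rho X,\\
Z=-\sqrt2\,\pi_3+\pi^--\pi^+-K^--\bar K^0 .
\end{gathered}
\label{XY}
\end{equation}
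Evaluating $gA$ on $a$ arguments $E_{ds}$ and $b$ arguments $E_{du}$ picks out
a component of weight $(a,b)$. By Eqs.~(\ref{action}) and (\ref{main}),
\begin{equation}
A(\underbrace{X,\dots,X}_{a},\underbrace{Y,\dots,Y}_{b})
=\sum_{j=0}^{b}O\big(\epsilon^a\kappa^je^{\,b-j}\big),\qquad a+b=\nu+1,
\label{octets}
\end{equation}
with the arguments in any order. The left side is expanded multilinearly, and
the modes that violate flavour conservation are dropped. The conjugate family
gives the same rules with particles and antiparticles exchanged.

No weight of $\nu+1$ octets has level above $\nu+1$. Hence $a+2b\leq2\nu+2$ for
all labels, with equality only for $(0,\nu+1)$, and that label occurs once. It
follows that in QCD with three unequal masses
\begin{equation}
A(Y;Y,\dots,Y)=O(\kappa^{\nu+1})
\label{best}
\end{equation}
is the only sum rule valid through order $2\nu+1$, and that none is valid
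through order $2\nu+2$.

The numbers $N_{ab}$ for one and two mesons are given in Table~\ref{tableI}. In
QCD, the 10 two-body couplings obey 7, 4, 1 and 0 sum rules through orders 1 to
4. The 56 three-body amplitudes obey 46, 32, 17, 6, 1 and 0 through orders 1 to
6.

For the two-body decays, write $G_{K^+}=A(K^-;K^+)$ for the coupling of
$T(Q\bar Q'K^+)\to H+K^+$, and similarly for the other flavoured modes. Write
$G_{33}$, $G_{38}$, $G_{83}$ and $G_{88}$ for the couplings among $\pi_3$ and
$\eta_8$, the first index being that of the tetraquark. Define
\begin{align}
\Delta&=2G_{K^0}+2G_{\bar K^0}-G_{33}-3G_{88}+\sqrt3\,(G_{38}+G_{83}),
\nonumber\\
D_+&=G_{K^+}-G_{K^0}-G_{\pi^+}+G_{33},\\
D_-&=G_{K^-}-G_{\bar K^0}-G_{\pi^-}+G_{33}.\nonumber
\end{align}
Equation~(\ref{XY}) gives
\begin{align*}
A(X;X)&=-\tfrac12\Delta, & A(Z;Z)&=2G_{33}-G_{\pi^+}-G_{\pi^-},\\
A(Z;X)&=D_+-\sqrt3\,G_{38}, & A(X;Z)&=D_--\sqrt3\,G_{83}.
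\end{align*}
The rule with label $(2,0)$ is $\Delta=O(\epsilon^2)$. This is the $U$-spin
form of Eq.~(\ref{gmo}), and it holds to all orders in $m_u-m_d$ and $\alpha$.
The label $(1,1)$ gives three independent rules,
\begin{equation}
D_+=D_-=\sqrt3\,G_{38}-\tfrac12\rho\Delta=\sqrt3\,G_{83}-\tfrac12\rho\Delta
\qquad\text{up to }O(\epsilon\kappa,\ \epsilon\alpha),
\label{second}
\end{equation}
and the label $(0,2)$ gives
\begin{equation}
2G_{33}-G_{\pi^+}-G_{\pi^-}=\rho\big[D_++D_--\sqrt3\,(G_{38}+G_{83})\big]
+\tfrac12\rho^2\Delta+O(\kappa^2,\ \alpha).
\label{third}
\end{equation}
In QCD these are all the sum rules valid through second order, and
Eq.~(\ref{third}) is valid through third order. If the mass-independent terms
of order $\alpha$ are kept along with the second-order mass terms, exactly the
three rules (\ref{second}) remain.

The group theory of this case is that of octet masses. The equality $D_+=D_-$
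corresponds to the Coleman--Glashow relation~\cite{cg}, and the remaining
equalities without the $\rho\Delta$ term to the mixing formula of Dalitz and
von Hippel~\cite{dvh}. Corrections proportional to the Gell-Mann--Okubo defect
are familiar from isospin breaking in the meson masses~\cite{gl}.

Solving Eq.~(\ref{second}) for $\Delta$ gives the extension of Eq.~(\ref{gmo})
to second order,
\begin{eqnarray}
2G_{K^0}+2G_{\bar K^0}&=&G_{33}+3G_{88}-\sqrt3\,(G_{38}+G_{83})\nonumber\\
&&+\,\frac{2}{\rho}\big(\sqrt3\,G_{38}-D_+\big)
+O(\epsilon^3,\ \epsilon\alpha/\rho).
\label{improved}
\end{eqnarray}
The use of isospin-violating couplings here cannot be avoided. With exact
isospin the four couplings in Eq.~(\ref{gmo}) correspond to the labels $(0,0)$,
$(1,0)$, $(1,0)$ and $(2,0)$, and all of these are free at second order.

For two mesons, write $A(M\to M'M'')$ for the decay of the tetraquark with the
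flavour of $M$, and let $[M'M'']$ denote the sum over the two assignments of
momenta. The $U$-spin rule $(3,0)$ is $\Delta_3=O(\epsilon^3)$, where
$A(X;X,X)=\sqrt2\,\Delta_3$ and
\begin{eqnarray}
\Delta_3&=&2A(U\to UU)-A(U\to[K^0\bar K^0])\nonumber\\
&&-\,A(K^0\to[UK^0])-A(\bar K^0\to[U\bar K^0]).
\end{eqnarray}
One of the five rules with label $(2,1)$, from $A(Y;X,X)$, is
\begin{eqnarray}
\lefteqn{\sqrt2\,A(\pi_3\to[K^0\bar K^0])-2\sqrt2\,A(\pi_3\to UU)
+A(\pi^+\to[K^+\bar K^0])}\nonumber\\
&&-\,\sqrt2\,A(\pi^+\to[U\pi^+])+A(K^+\to[\pi^+K^0])
+\sqrt2\,A(K^+\to[UK^+])\nonumber\\
&&-\,\sqrt2\,A(K^0\to[UK^0])
\ =\ \sqrt2\,\rho\,\Delta_3+O(\epsilon^2\kappa,\ \epsilon^2\alpha).
\label{threebody}
\end{eqnarray}
It holds through third order in the quark masses. Its electromagnetic
corrections begin only at second order in the masses.

Mixing must be allowed for when these rules are applied. They refer to the
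flavour basis of degenerate perturbation theory, before the mass matrix is
diagonalized within a multiplet or a group of nearly degenerate multiplets.
Mixing with distant multiplets is already part of the expansion (\ref{term}).
If the pseudoscalar octet is treated as isolated, $\pi_3$ and $\eta_8$ differ
from the physical $\pi^0$ and $\eta$ only by the $\pi^0$--$\eta$ rotation.
Nearly degenerate multiplets, such as the vector nonet or a tetraquark nonet,
are included together in $W$, and the physical amplitudes are rotated to the
flavour basis. The angles need not be small.

In particular, the isoscalar in Eq.~(\ref{gmo}) must be the octet state. The
versions with $s\bar s$ and $\eta'$ also listed in Ref.~\cite{gsr} do not
follow from SU(3). At $\rho=0$ the first-order term
${\rm Tr}\,(x\{M_0,M_1\})$ gives
$2G_K+2G_{\bar K}-G_\pi-3G_{s\bar s}=-2\epsilon$, and the singlet coupling is
independent of the octet coupling even in the symmetry limit.

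The magnitudes of the two-body couplings follow from the partial widths. For an
$s$-wave decay with momentum $k_M$, the normalization of Ref.~\cite{gsr} is
$|G|^2=8\pi\Gamma/k_M$. Unknown tetraquark mixing angles can be eliminated by
forming
\begin{equation}
\Omega_{MM'}=\sum_T G(T\to H+M)\,G(T\to H+M')^*,
\end{equation}
where the sum runs over all members of the nearly degenerate tetraquark
multiplets. For narrow states the mixing is unitary and cancels in $\Omega$.
Since $\Omega$ is again a sum of terms (\ref{term}), with
$W=\mathbf{8}\otimes\mathbf{8}$, it obeys $\Delta=O(\epsilon^2)$ and
Eqs.~(\ref{second})--(\ref{improved}) with $G$ replaced by $\Omega$. With exact
isospin only its diagonal entries $\Omega_M=\sum_T8\pi\Gamma(T\to H+M)/k_M$
remain. When the channels are open, we obtain for pseudoscalars
\begin{equation}
2\Omega_K+2\Omega_{\bar K}=\Omega_\pi+3\Omega_\eta+O(\epsilon^2),
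\end{equation}
a test that needs neither mixing angles nor phases.

\section{\label{conclusions}Conclusions}

Equation~(\ref{main}) contains every relation that broken SU(3) imposes on the
amplitudes of a strong or electromagnetic decay, at any order in the three
light quark masses and in the electric charge. Equation~(\ref{count}) counts
these relations, and SU(3) alone cannot improve their errors. For two-body
tetraquark decays, Eqs.~(\ref{second})--(\ref{improved}) go one and two orders
in the quark masses beyond the sum rule of Ref.~\cite{gsr}. Each further meson
raises the highest attainable order by two.

The results fix the order of each correction but not its size, which can be
enhanced for states very close to an open-flavour threshold. In nature the
$\epsilon\alpha$ correction to Eq.~(\ref{second}) may be as large as the
$\rho\Delta$ term, so Eqs.~(\ref{third}) and (\ref{improved}) reach their full
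accuracy only in pure QCD, for example on the lattice. We have made no
comparison with data, which awaits the measurement of a complete tetraquark
multiplet.

\clearpage

\begin{table}

\caption{Orders at which the sum rules with label $(a,b)$ are violated in purely
hadronic decays, and their number $N_{ab}$ for one and two octet mesons. The
label $(0,0)$ counts the SU(3)-symmetric couplings. The entries follow from
Eq.~(\ref{count}) with
$\mathbf{8}^{\otimes2}=\mathbf{1}+2\cdot\mathbf{8}+\mathbf{10}
+\overline{\mathbf{10}}+\mathbf{27}$ and
$\mathbf{8}^{\otimes3}=2\cdot\mathbf{1}+8\cdot\mathbf{8}
+4(\mathbf{10}+\overline{\mathbf{10}})+6\cdot\mathbf{27}
+2(\mathbf{35}+\overline{\mathbf{35}})+\mathbf{64}$.\label{tableI}}

\begin{ruledtabular}

\begin{tabular}{cccc}

$(a,b)$ & Violation & $T\to H+M$ & $T\to H+M_1+M_2$\\

\hline

$(0,0)$ & $1$ & 1 & 2\\
$(1,0)$ & $\epsilon$ & 2 & 8\\
$(0,1)$ & $\kappa,\ \alpha$ & 2 & 8\\
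$(2,0)$ & $\epsilon^2$ & 1 & 6\\
$(1,1)$ & $\epsilon\kappa,\ \epsilon\alpha$ & 3 & 14\\
$(0,2)$ & $\kappa^2,\ \alpha$ & 1 & 6\\
$(3,0)$ & $\epsilon^3$ & 0 & 1\\
$(2,1)$ & $\epsilon^2\kappa,\ \epsilon^2\alpha$ & 0 & 5\\
$(1,2)$ & $\epsilon\kappa^2,\ \epsilon\alpha$ & 0 & 5\\
$(0,3)$ & $\kappa^3,\ \kappa\alpha,\ \alpha^2$ & 0 & 1\\

\hline

Total & & 10 & 56\\

\end{tabular}

\end{ruledtabular}

\end{table}

\end{document}
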